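\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bZ}{\mathbf{Z}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{A short proof of the Berry--Esseen bounds\\ for step-reinforced random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hu proved Berry--Esseen bounds for the positively and the negatively step-reinforced random walk when the steps have a finite third moment. We give a short proof of both bounds, with the same hypotheses, normalizations and rates. The main difficulty is the normal approximation of the number of isolated vertices in percolation on a random recursive tree, which Hu obtains from Stein's method and long moment computations. We deduce it from the fact that the generating polynomial of this number has no zero in the disc $|z-1|<1$, and we prove this fact by an induction of a few lines. The other ingredients are elementary moment estimates and one comparison inequality that serves both walks.

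\medskip
\noindent{\it MSC2020 subject classifications:} 60G50; 60F05; 05C05; 30C15
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

A step-reinforced random walk builds some of its steps from earlier ones. The best-known example is the elephant random walk of Sch\"utz and Trimper \cite{ST}, whose steps are $\pm1$ and which repeats or reverses a uniformly chosen past step. For general step distributions there are two standard versions. The positive one repeats past steps, following an algorithm of Simon \cite{Simon}. The negative one, due to Bertoin \cite{Bertoin24}, reverses them.

To define them, fix $p\in(0,1)$ and put $q=1-p$. Take mutually independent random variables $(X_n)_{n\ge1}$, $(\epsilon_n)_{n\ge2}$ and $(U_n)_{n\ge2}$, where the $X_n$ are real and identically distributed, $\epsilon_n$ is Bernoulli with mean $p$, and $U_n$ is uniform on $\{1,\dots,n-1\}$. With $\epsilon_1=1$, let
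\[
\hat X_n=\begin{cases}X_n,&\epsilon_n=1,\\ \hat X_{U_n},&\epsilon_n=0,\end{cases}
\qquad\qquad
\check X_n=\begin{cases}X_n,&\epsilon_n=1,\\ -\check X_{U_n},&\epsilon_n=0.\end{cases}
\]
The positively and negatively step-reinforced random walks are $\hat S_n=\sum_{j\le n}\hat X_j$ and $\check S_n=\sum_{j\le n}\check X_j$. (In \cite{Hu} the fresh steps are numbered consecutively, which gives the same laws.) Write
\[
m_1=\E X_1,\quad m_2=\E X_1^2,\quad \sigma_0^2=m_2-m_1^2,\quad
\check b=\frac{pm_1}{2-p},\quad \check\sigma^2=\frac{m_2-\check b^2}{3-2p}.
\]

When $m_2<\infty$, the central limit theorem holds for $\hat S_n$ if $p\ge1/2$ and for $\check S_n$ at every $p\in(0,1)$; see Bertoin \cite{Bertoin21,Bertoin24} and Bertenghi and Rosales-Ortiz \cite{BR}. Rates of convergence were found by Hu \cite[Theorems 1.1 and 1.2]{Hu}, and our purpose is to prove these two theorems more simply. Below, $d_K(X,Y)=\sup_x|\PP(X\le x)-\PP(Y\le x)|$ is the Kolmogorov distance, and $\bZ$ is a standard normal variable independent of everything else. The constants $C$ in the theorems depend only on $p$ and the law of $X_1$.

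\begin{thm}[Hu]\label{thm:pos}
Let $p\in[1/2,1)$, $\E|X_1|^3<\infty$ and $\sigma_0^2>0$. For all $n\ge2$,
\[
d_K\Big(\frac{\hat S_n-m_1n}{\sigma_0\sqrt{b_n}},\,\bZ\Big)\le C\delta_{1,n},
\]
where, with $\gamma$ denoting Euler's constant,
\[
b_n=\begin{cases}\dfrac{1}{2p-1}\Big(n-\dfrac{n^{2-2p}}{\Gamma(2-2p)}\Big),&p>1/2,\\[3mm]
n\log n+\gamma n,&p=1/2,\end{cases}
\qquad
\delta_{1,n}=\begin{cases}n^{-1/2},&p>2/3,\\ n^{-1/2}\log n,&p=2/3,\\ n^{3/2-3p},&1/2<p<2/3,\\ (\log n)^{-3/2},&p=1/2.\end{cases}
\]
\end{thm}

\begin{thm}[Hu]\label{thm:neg}
Let $p\in(0,1)$, $\E|X_1|^3<\infty$ and $\check\sigma^2>0$. For all $n\ge2$,
\[
d_K\Big(\frac{\check S_n-\check bn}{\check\sigma\sqrt n},\,\bZ\Big)\le C\delta_{2,n},
\qquad\text{where}\qquad
\delta_{2,n}=\begin{cases}n^{-1/2},&p>1/3,\\ n^{-1/2}\log n,&p=1/3,\\ n^{-3p/2},&p<1/3.\end{cases}
\]
\end{thm}

\begin{rem}
We know of no proof of these theorems for general steps other than that of \cite{Hu}. More is known for the elephant random walk. Rates were obtained by martingale methods in \cite{DFHM}, among other works, and Murahara and Tokumitsu \cite{MT} recently determined the optimal ones. For symmetric $\pm1$ steps and $1/2\le p\le2/3$, the rates in \cite{MT} are better than $\delta_{1,n}$.
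\end{rem}

We start as Hu does. Group together the steps that descend from the same fresh step. Given these clusters, each walk is a sum of independent terms, so the classical Berry--Esseen theorem applies. For $\hat S_n$ the conditional mean is constant, and moment estimates finish the proof. For $\check S_n$ the conditional mean is $m_1\nu_1(n)$, where $\nu_1(n)$ counts the clusters of size one. It fluctuates on the scale $\sqrt n$, so $\nu_1(n)$ needs a Berry--Esseen bound of its own.

That bound occupies most of \cite{Hu}. There, a general inequality for functions of independent variables is proved by Stein's method and applied twice, first to percolation on a fixed tree and then to a function of the degrees of a random recursive tree. We replace this by the observation that the recursion satisfied by $\E z^{\nu_1(n)}$ cannot create a zero in the disc $|z-1|<1$. As a result, we need no counterpart of Theorem 2.1, Propositions 2.1 and 2.2, Lemmas 2.1, 2.4 and 2.5, or Appendix B of \cite{Hu}. For Theorem \ref{thm:pos} the gain is smaller: our argument is a condensed form of Hu's, with one comparison inequality now covering both walks.

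Section \ref{sec:tools} states the tools, and Section \ref{sec:main} derives the two theorems from them. The propositions are proved in Section \ref{sec:props} and the moment lemmas in Appendix \ref{sec:app}. We quote only three textbook inequalities, each stated where it is used: the Berry--Esseen inequality for independent summands, Esseen's smoothing inequality and the Efron--Stein inequality.

The letters $c$ and $C$ stand for positive constants that may change from line to line. They do not depend on $n$, and neither do the constants implied by $O(\cdot)$ and $\asymp$.

\section{Tools and preliminary results}\label{sec:tools}

\subsection{Randomly weighted sums}

The edges $\{U_j,j\}$, $2\le j\le n$, form a random recursive tree $\mathbb T_n$ with root $1$. Keep the edge $\{U_j,j\}$ when $\epsilon_j=0$ and delete it otherwise. Let $\Pi_n$ be the partition of $\{1,\dots,n\}$ into the components of the remaining forest, which we call clusters. A cluster $B$ is a tree rooted at $\min B$, its only vertex with $\epsilon_j=1$. Give each vertex the sign $+1$ or $-1$ according as its distance from the root of its cluster is even or odd, and let $\Delta(B)$ be the sum of the signs in $B$. By the definition of the walks,
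\begin{equation}\label{eq:rep}
\hat S_n=\sum_{B\in\Pi_n}|B|\,X_{\min B},\qquad
\check S_n=\sum_{B\in\Pi_n}\Delta(B)\,X_{\min B},
\end{equation}
and the forest is independent of $(X_j)$. The link with percolation is due to K\"ursten \cite{Kursten}. The formula for $\check S_n$ and the next lemma come from Bertoin \cite{Bertoin24}. Let $\Delta_k$ be the sum of the signs in the whole tree $\mathbb T_k$, with no edge deleted.

\begin{lemma}\label{lem:shape}
Given $\Pi_n$, the variables $\Delta(B)$, $B\in\Pi_n$, are independent, and $\Delta(B)$ has the law of $\Delta_{|B|}$. Moreover $\Delta_1=1$, $\Delta_2=0$, and
\[
\E\Delta_k=0,\qquad \E\Delta_k^2=k/3,\qquad \E\Delta_k^4\le3k^2\qquad(k\ge3).
\]
\end{lemma}

\begin{lemma}\label{lem:meanvar}
If $m_2<\infty$, then $\E\check S_n=\check bn+O(1)$ and $\Var\check S_n=\check\sigma^2n+O(\log n)$.
\end{lemma}

\subsection{Cluster sizes in random recursive trees}

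Let $\nu_k(n)$ be the number of clusters of size $k$ in $\Pi_n$, and put $Z_l(n)=\sum_{B\in\Pi_n}|B|^l$.

\begin{lemma}\label{lem:count}
For all $k$ and $n$, $\Var\nu_k(n)\le8n$.
\end{lemma}

The rates $\delta_{1,n}$ and $\delta_{2,n}$ come from the following estimates. They are the cases of \cite[Lemma 2.3]{Hu} that we need, and we reprove them from the same recursions.

\begin{lemma}\label{lem:power}
For $n\ge2$ we have $\E Z_{3/2}(n)\le Cn^{3/2}\delta_{2,n}$. If $p\ge1/2$, then also
\[
\E Z_2(n)=b_n+O(1),\qquad \E Z_3(n)\le Cb_n^{3/2}\delta_{1,n},\qquad \Var Z_2(n)\le Cb_n^2\delta_{1,n}.
\]
\end{lemma}

\subsection{A comparison inequality and a zero-free disc}

The first proposition replaces a conditionally independent sum by its conditional mean plus an independent normal variable. It combines the comparison steps that are carried out separately for the two walks in \cite[Section 3]{Hu}.

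\begin{prop}\label{prop:mix}
Let $\Pi$ be a random element with finitely many values. Suppose that, given $\Pi$, the variable $S$ is a finite sum of independent variables $\xi_j$ with finite third moments. Put
\[
M=\E(S\mid\Pi),\qquad V=\Var(S\mid\Pi),\qquad L=\sum_j\E(|\xi_j|^3\mid\Pi),
\]
and assume that $v=\E V>0$. Then, with an absolute constant $C$,
\[
d_K(S,\,M+\sqrt v\,\bZ)\le C\Big(\frac{\E L+\sqrt{\Var M\,\Var V}}{v^{3/2}}+\frac{\Var V}{v^2}\Big).
\]
\end{prop}

Along with it we shall verify the familiar bound
\begin{equation}\label{eq:normals}
d_K\big(a+\sqrt u\,\bZ,\ a'+\sqrt{u'}\,\bZ\big)\le C\Big(\frac{|a-a'|}{\sqrt u}+\frac{|u-u'|}{u}\Big),
\qquad a,a'\in\mathbb R,\quad u,u'>0.
\end{equation}

The next proposition is the new ingredient. It says that the generating function of $\nu_1(n)$ factors like that of a sum of $n$ independent Bernoulli variables, except that the success probabilities are complex numbers in the unit disc.

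\begin{prop}\label{prop:zero}
For every $n\ge1$ there are $\alpha_1,\dots,\alpha_n\in\mathbb C$, depending on $n$ and $p$, such that
\begin{equation}\label{eq:factor}
\E z^{\nu_1(n)}=\prod_{j=1}^n\big(1+\alpha_j(z-1)\big)\qquad\text{and}\qquad\max_j|\alpha_j|\le1.
\end{equation}
\end{prop}

The usual Fourier proof of the Berry--Esseen theorem then gives the following.

\begin{prop}\label{prop:BE}
Fix $\lambda\in\mathbb R$ and $c>0$. Let $R=\lambda\nu_1(n)+\sqrt v\,\bZ$ with $v\ge0$, and suppose that $s^2=\Var R\ge cn$. Then $d_K(R,\,\E R+s\bZ)\le Cn^{-1/2}$, where $C$ depends only on $\lambda$ and $c$.
\end{prop}

\begin{rem}
Deducing asymptotic normality from the location of zeros is a classical method. It goes back to Harper \cite{Harper} for real zeros and to Iagolnitzer and Souillard \cite{IS} for a zero-free disc. Quantitative versions are in \cite{LPRS,MS}, and our proof of Proposition \ref{prop:BE} is essentially that of \cite[Theorem 2.1]{LPRS} with a longer range of integration. The argument for Proposition \ref{prop:zero} is modelled on the proof of Laguerre's theorem on polar derivatives \cite[\S13]{Marden}, and it concerns a recursion of the Eulerian type studied in \cite{HCD}.

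For the elephant random walk, Gu\'erin, Laulin and Raschel \cite{GLR} showed that the polynomials expressing the characteristic function have interlacing real or purely imaginary zeros, and \cite{MT} builds on this. Our polynomials are different, and we need only keep their zeros away from $1$.
\end{rem}

\section{Proofs of the main results}\label{sec:main}

Since $d_K\le1$, it is enough to treat large $n$. Note that $d_K$ is unchanged when the same increasing affine map is applied to both arguments, and that $n^{-1/2}\le C\delta_{i,n}$ for $i=1,2$.

\subsection{Proof of Theorem \ref{thm:pos}}

Apply Proposition \ref{prop:mix} to the first sum in \eqref{eq:rep}, with $\Pi=\Pi_n$. Here
\[
M=m_1n,\qquad V=\sigma_0^2Z_2(n),\qquad L=\E|X_1|^3\,Z_3(n).
\]
As $M$ is constant, Lemma \ref{lem:power} gives $v=\sigma_0^2b_n+O(1)$ and
\[
d_K(\hat S_n,\,m_1n+\sqrt v\,\bZ)\le C\Big(\frac{\E Z_3(n)}{b_n^{3/2}}+\frac{\Var Z_2(n)}{b_n^2}\Big)\le C\delta_{1,n}.
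\]
By \eqref{eq:normals}, replacing $v$ by $\sigma_0^2b_n$ adds at most $C/b_n\le C/n$. \qed

\subsection{Proof of Theorem \ref{thm:neg}}

\noindent{\bf Step 1: conditional moments.}
By Lemma \ref{lem:shape}, the terms of the second sum in \eqref{eq:rep} are independent given $\Pi_n$, and $\E|\Delta_k|^3\le(3k^2)^{3/4}$. In the notation of Proposition \ref{prop:mix},
\[
M=m_1\nu_1(n),\qquad V=\sigma_0^2\nu_1(n)+\frac{m_2}{3}\big(n-\nu_1(n)-2\nu_2(n)\big),\qquad L\le CZ_{3/2}(n).
\]
Lemmas \ref{lem:count} and \ref{lem:power} therefore give
\begin{equation}\label{eq:MVL}
\Var M\le Cn,\qquad\Var V\le Cn,\qquad\E L\le Cn^{3/2}\delta_{2,n}.
\end{equation}
We also need $v=\E V\ge cn$. Summing the conditional variances cluster by cluster, and using $m_1\E\nu_1(n)=\E\check S_n$, we get $v=m_2\,\E\sum_B\Delta(B)^2-m_1\E\check S_n$. By \eqref{eq:rep}, $\E\sum_B\Delta(B)^2$ is the variance of the negatively reinforced walk with symmetric $\pm1$ steps. Lemma \ref{lem:meanvar}, applied to that walk and to $\check S_n$, yields
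\begin{equation}\label{eq:v}
v=\Big(\frac{m_2}{3-2p}-\frac{pm_1^2}{2-p}\Big)n+O(\log n).
\end{equation}
The coefficient of $n$ is positive, because $m_1^2\le m_2$, $m_2>0$ and $(2-p)-p(3-2p)=2q^2>0$.

\medskip
\noindent{\bf Step 2: normal approximation.}
Let $R=m_1\nu_1(n)+\sqrt v\,\bZ$. Its mean is $\E\check S_n$, and its variance is $s^2=\Var M+v=\Var\check S_n$. In particular $s^2\ge cn$. We obtain
\begin{align*}
d_K(\check S_n,\,R)&\le C\delta_{2,n}&&\text{by Proposition \ref{prop:mix} and \eqref{eq:MVL}},\\
d_K(R,\,\E\check S_n+s\bZ)&\le Cn^{-1/2}&&\text{by Proposition \ref{prop:BE}},\\
d_K(\E\check S_n+s\bZ,\ \check bn+\check\sigma\sqrt n\,\bZ)&\le Cn^{-1/2}&&\text{by \eqref{eq:normals} and Lemma \ref{lem:meanvar}}.
\end{align*}
Adding the three bounds proves the theorem. \qed

\begin{rem}
Taking $X_1=1$ in Lemma \ref{lem:meanvar} and \eqref{eq:v} gives
\[
\Var\nu_1(n)=\Var\check S_n-v=\frac{2p(1-p)(3-p)}{(3-2p)(2-p)^2}\,n+O(\log n)
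\]
and $\E\nu_1(n)=pn/(2-p)+O(1)$. So Proposition \ref{prop:BE}, applied to $R=\nu_1(n)$, and \eqref{eq:normals} also recover the Berry--Esseen bound for $\nu_1(n)$ in \cite[Proposition 2.3]{Hu}.
\end{rem}

\section{Proofs of Propositions \ref{prop:mix}--\ref{prop:BE}}\label{sec:props}

\subsection{Proof of Proposition \ref{prop:mix}}

Let $\Phi$ and $\phi$ be the standard normal distribution function and density, and put $F(y,u)=\Phi(y/\sqrt u)$. Each partial derivative of $F$ of positive order has the form $u^{-r}P(y/\sqrt u)\phi(y/\sqrt u)$, with $r>0$ and $P$ a polynomial. It is therefore bounded on $\mathbb R\times[1/2,\infty)$. This already proves \eqref{eq:normals}: reduce to $a=0$ and $u=1$, then use the mean value theorem if $u'\ge1/2$ and the bound $d_K\le1$ otherwise.

For the proposition, rescale so that $v=1$. The Berry--Esseen inequality \cite[Section XVI.5]{Feller} states that a sum of independent centred variables $\eta_j$ with total variance $u>0$ satisfies $d_K(\sum_j\eta_j,\sqrt u\,\bZ)\le Cu^{-3/2}\sum_j\E|\eta_j|^3$. Centring multiplies a third absolute moment by at most $8$. Hence, on the event $\{V\ge1/2\}$, we have $\PP(S\le x\mid\Pi)=F(x-M,V)+O(L)$ uniformly in $x$. Taylor's formula in the second variable turns this into
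\begin{equation}\label{eq:taylor}
\PP(S\le x\mid\Pi)=\Phi(x-M)+g(x-M)(V-1)+O\big(L+(V-1)^2\big),
\end{equation}
where $g=\partial_uF(\cdot,1)$ is bounded and Lipschitz. Formula \eqref{eq:taylor} holds on $\{V<1/2\}$ as well, since there $(V-1)^2>1/4$ and the three explicit terms are bounded.

Now take expectations. We have $\E\Phi(x-M)=\PP(M+\bZ\le x)$. Since $\E(V-1)=0$, the Cauchy--Schwarz inequality gives
\[
\big|\E\big[g(x-M)(V-1)\big]\big|=\big|\E\big[\big(g(x-M)-g(x-\E M)\big)(V-1)\big]\big|\le C\sqrt{\Var M\,\Var V}.
\]
The remainder in \eqref{eq:taylor} contributes $O(\E L+\Var V)$. \qed

\subsection{Proof of Proposition \ref{prop:zero}}

The polynomial $G_n(z)=\E z^{\nu_1(n)}$ has degree $n$, and $G_n(1)=1$. It therefore factors as in \eqref{eq:factor} with $\alpha_j=1/(1-z_j)$, where $z_1,\dots,z_n$ are its zeros. The bound $\max_j|\alpha_j|\le1$ says exactly that $G_n$ has no zero in the disc $D=\{z:|z-1|<1\}$. We prove this by induction, starting from $G_1(z)=z$.

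Given $\Pi_n$, the vertex $n+1$ forms a new singleton with probability $p$ and joins an existing singleton with probability $q\nu_1(n)/n$. Otherwise the number of singletons does not change. Thus
\[
G_{n+1}(z)=(pz+q)G_n(z)-\frac qn(z-1)G_n'(z).
\]
Assume \eqref{eq:factor} for $G_n$, and let $z\in D$. Dividing by $G_n(z)\ne0$ gives
\[
\frac{G_{n+1}(z)}{G_n(z)}
=pz+q-\frac qn\sum_{j=1}^n\frac{\alpha_j(z-1)}{1+\alpha_j(z-1)}
=pz+\frac qn\sum_{j=1}^n\frac{1}{1+\alpha_j(z-1)}.
\]
The numbers $z$ and $1+\alpha_j(z-1)$ lie in $D$. They therefore have positive real part, and so do their reciprocals. Hence the right-hand side has positive real part, and $G_{n+1}(z)\ne0$. \qed

\subsection{Proof of Proposition \ref{prop:BE}}

For real $t$ with $|\lambda t|\le1/2$ we have $|\alpha_j(e^{i\lambda t}-1)|\le1/2$. By \eqref{eq:factor}, on this interval $\E e^{itR}=e^{K(t)}$, where
\[
K(t)=-\frac{vt^2}{2}+\sum_{j=1}^n\log\big(1+\alpha_j(e^{i\lambda t}-1)\big)
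\]
and $\log$ is the principal branch. The third derivative of each logarithm is bounded by a constant depending only on $\lambda$, so $|K'''|\le Cn$. Also $K(0)=0$, $K'(0)=i\E R$ and $K''(0)=-s^2$. By Taylor's formula,
\[
\psi(t):=\E e^{it(R-\E R)}=e^{-s^2t^2/2+r(t)},\qquad|r(t)|\le Cn|t|^3.
\]
Since $s^2\ge cn$, we can choose $t_0>0$, depending only on $\lambda$ and $c$, so that $|\lambda|t_0\le1/2$ and $|r(t)|\le s^2t^2/4$ for $|t|\le t_0$. For these $t$, the inequality $|e^r-1|\le|r|e^{|r|}$ gives
\[
|\psi(t)-e^{-s^2t^2/2}|\le Cn|t|^3e^{-s^2t^2/4}.
\]
Esseen's smoothing inequality \cite[Section XVI.3]{Feller} states that, for every $t_0>0$,
\[
d_K(R-\E R,\,s\bZ)\le\frac1\pi\int_{-t_0}^{t_0}\frac{|\psi(t)-e^{-s^2t^2/2}|}{|t|}\,dt+\frac{24}{\pi\sqrt{2\pi}\,st_0}.
\]
The right-hand side is at most $Cn/s^3+C/s\le Cn^{-1/2}$. \qed

\appendix

\section{Proofs of Lemmas \ref{lem:shape}--\ref{lem:power}}\label{sec:app}

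\subsection{Proof of Lemma \ref{lem:shape}}

For a fixed partition $\pi$, the event $\{\Pi_n=\pi\}$ imposes a separate condition on each pair $(\epsilon_j,U_j)$. If $j$ is the least element of its block, the condition is $\epsilon_j=1$. Otherwise it is that $\epsilon_j=0$ and $U_j$ lies in the block of $j$. Given this event, the pairs therefore remain independent, and each vertex other than a root chooses its parent uniformly among the smaller elements of its block. So the clusters, relabelled in increasing order, are independent random recursive trees.

Clearly $\Delta_1=1$ and $\Delta_2=0$. In general $\Delta_{k+1}=\Delta_k+\eta$, where $-\eta$ is the sign of a uniformly chosen vertex of $\mathbb T_k$. Thus $\eta^2=1$ and $\E(\eta\mid\mathbb T_k)=-\Delta_k/k$. Expanding the powers of $\Delta_k+\eta$ gives
\begin{gather*}
\E\Delta_{k+1}=\Big(1-\frac1k\Big)\E\Delta_k,\qquad
\E\Delta_{k+1}^2=\Big(1-\frac2k\Big)\E\Delta_k^2+1,\\
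\E\Delta_{k+1}^4\le\E\Delta_k^4+6\,\E\Delta_k^2+1.
\end{gather*}
The three claims follow by induction. \qed

\subsection{Proof of Lemma \ref{lem:meanvar}}

Put $T_n=\check S_n-\check bn$ and $Y_n=\check X_{n+1}-\check b$, so that $T_{n+1}=T_n+Y_n$. Since $pm_1=(1+q)\check b$,
\[
\E(Y_n\mid\check X_1,\dots,\check X_n)=pm_1-q\check S_n/n-\check b=-qT_n/n.
\]
Hence $\E T_{n+1}=(1-q/n)\E T_n$, which gives $\E T_n=O(1)$ and $\E Y_n=O(1/n)$. Up to sign, $\check X_{n+1}$ is one of the $X_j$, chosen independently of their values, so $\E\check X_{n+1}^2=m_2$. It follows that
\[
\E Y_n^2=m_2-\check b^2-2\check b\,\E Y_n=(1+2q)\check\sigma^2+O(1/n).
\]
Inserting this into $\E T_{n+1}^2=(1-2q/n)\E T_n^2+\E Y_n^2$, we see that $e_n=\E T_n^2-\check\sigma^2n$ satisfies $e_{n+1}=(1-2q/n)e_n+O(1/n)$. As $|1-2q/n|\le1$, we get $e_n=O(\log n)$. \qed

\subsection{Proof of Lemma \ref{lem:count}}

The Efron--Stein inequality \cite[Theorem 3.1]{BLM} states that a square-integrable function $f$ of independent variables satisfies $\Var f\le\frac12\sum_j\E(f-f^{(j)})^2$, where $f^{(j)}$ is obtained by resampling the $j$th variable. Apply it to $f=\nu_k(n)$ and the pairs $(\epsilon_j,U_j)$, $2\le j\le n$. Resampling one pair deletes at most one edge and then adds at most one edge. Each of these operations splits one cluster in two or merges two into one, and so changes $\nu_k(n)$ by at most $2$. Thus $|f-f^{(j)}|\le4$. \qed

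\subsection{Proof of Lemma \ref{lem:power}}

Let $h_n(a)=\sum_{k=1}^n(n/k)^a$. This is of order $n$, $n\log n$ or $n^a$ according as $a<1$, $a=1$ or $a>1$. Consequently
\begin{equation}\label{eq:h}
h_n(3q/2)\asymp n^{3/2}\delta_{2,n}\qquad\text{and, for }p\ge1/2,\qquad h_n(3q)\asymp b_n^{3/2}\delta_{1,n}.
\end{equation}
If $a\ge0$ and two nonnegative sequences satisfy $x_{n+1}\le e^{a/n}x_n+y_n$ for all $n$, then iteration and the bound $\sum_{k<j<n}1/j\le\log(n/k)$ give
\begin{equation}\label{eq:iter}
x_n\le(en)^ax_1+\sum_{k<n}(n/k)^ay_k.
\end{equation}
In particular $x_n\le Ch_n(a)$ when $(y_n)$ is bounded.

Let $N_n$ be the size of the cluster of $\Pi_n$ that the vertex $n+1$ joins, with $N_n=0$ if $\epsilon_{n+1}=1$. A cluster $B$ is joined with probability $q|B|/n$. So, for $l>0$,
\begin{equation}\label{eq:step}
Z_l(n+1)-Z_l(n)=(N_n+1)^l-N_n^l,\qquad \E(N_n^l\mid\Pi_n)=\frac qnZ_{l+1}(n).
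\end{equation}

\smallskip\noindent\emph{The mean of $Z_{3/2}$.}
For $N\ge0$ we have $(N+1)^{3/2}-N^{3/2}=\frac32\int_0^1\sqrt{N+t}\,dt\le\frac32\sqrt N+1$. By \eqref{eq:step}, $\E Z_{3/2}(n+1)\le(1+\frac{3q}{2n})\E Z_{3/2}(n)+1$. Hence $\E Z_{3/2}(n)\le Ch_n(3q/2)$. From now on let $p\ge1/2$.

\smallskip\noindent\emph{The mean of $Z_2$.}
By \eqref{eq:step},
\begin{equation}\label{eq:Z2}
\E(Z_2(n+1)\mid\Pi_n)=(1+2q/n)Z_2(n)+1.
\end{equation}
Starting from $Z_2(1)=1$, induction gives
\[
\E Z_2(n)=n\sum_{k=1}^n\frac1k\quad(p=\tfrac12),\qquad
\E Z_2(n)=\frac1{2p-1}\Big(n-\frac{\Gamma(n+2q)}{\Gamma(n)\Gamma(2q)}\Big)\quad(p>\tfrac12).
\]
Both equal $b_n+O(1)$, since $\sum_{k\le n}1/k=\log n+\gamma+O(1/n)$ and $\Gamma(n+2q)/\Gamma(n)=n^{2q}+O(n^{2q-1})$.

\smallskip\noindent\emph{The mean of $Z_3$.}
By \eqref{eq:step}, $\E Z_3(n+1)=(1+3q/n)\E Z_3(n)+y_n$ with $y_n=1+3q\,\E Z_2(n)/n$. If $p>1/2$, then $y_n$ is bounded. If $p=1/2$, then $3q=3/2$ and $\sum_kk^{-3/2}y_k<\infty$. In both cases \eqref{eq:iter} gives $\E Z_3(n)\le Ch_n(3q)$.

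\smallskip\noindent\emph{The variance of $Z_2$.}
Given $\Pi_n$, the variance of $Z_2(n+1)$ is $4\Var(N_n\mid\Pi_n)\le4qZ_3(n)/n$. Together with \eqref{eq:Z2}, this yields
\[
\Var Z_2(n+1)\le(1+2q/n)^2\Var Z_2(n)+Ch_n(3q)/n.
\]
Apply \eqref{eq:iter} with $a=4q$ and $x_1=0$. Since $(n/k)^{3q}h_k(3q)\le h_n(3q)$ for $k\le n$,
\[
\Var Z_2(n)\le C\sum_{k<n}\Big(\frac nk\Big)^{4q}\frac{h_k(3q)}{k}
\le Cn^qh_n(3q)\sum_{k\ge1}k^{-1-q}\le C\sqrt{b_n}\,h_n(3q),
\]
where the last step uses $q\le1/2$ and $b_n\ge cn$. In view of \eqref{eq:h}, these four estimates prove the lemma. \qed

\begin{thebibliography}{99}

\bibitem{BR} M. Bertenghi and A. Rosales-Ortiz, Joint invariance principles for random walks with positively and negatively reinforced steps, \emph{J. Stat. Phys.} 189 (2022); arXiv:2109.11298.

\bibitem{Bertoin21} J. Bertoin, Universality of noise reinforced Brownian motions, in \emph{In and Out of Equilibrium 3}, Progr. Probab. 77, Birkh\"auser, 2021.

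\bibitem{Bertoin24} J. Bertoin, Counterbalancing steps at random in a random walk, \emph{J. Eur. Math. Soc.} 26 (2024); arXiv:2011.14069.

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.

\bibitem{DFHM} J. Dedecker, X. Fan, H. Hu and F. Merlev\`ede, Rates of convergence in the central limit theorem for the elephant random walk with random step sizes, arXiv:2302.06311.

\bibitem{Feller} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed., Wiley, 1971.

\bibitem{GLR} H. Gu\'erin, L. Laulin and K. Raschel, Elephant polynomials, arXiv:2401.04959.

\bibitem{Harper} L. H. Harper, Stirling behavior is asymptotically normal, \emph{Ann. Math. Statist.} 38 (1967), 410--414.

\bibitem{Hu} Z. Hu, Berry--Esseen bounds for step-reinforced random walks, arXiv:2504.02502.

\bibitem{HCD} H.-K. Hwang, H.-H. Chern and G.-H. Duh, An asymptotic distribution theory for Eulerian recurrences with applications, \emph{Adv. in Appl. Math.} 112 (2020); arXiv:1807.01412.

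\bibitem{IS} D. Iagolnitzer and B. Souillard, Lee--Yang theory and normal fluctuations, \emph{Phys. Rev. B} 19 (1979), 1515--1518.

\bibitem{Kursten} R. K\"ursten, Random recursive trees and the elephant random walk, \emph{Phys. Rev. E} 93 (2016), 032111.

\bibitem{LPRS} J. L. Lebowitz, B. Pittel, D. Ruelle and E. R. Speer, Central limit theorems, Lee--Yang zeros, and graph-counting polynomials, \emph{J. Combin. Theory Ser. A} 141 (2016); arXiv:1408.4153.

\bibitem{Marden} M. Marden, \emph{Geometry of Polynomials}, 2nd ed., American Mathematical Society, 1966.

\bibitem{MS} M. Michelen and J. Sahasrabudhe, Central limit theorems and the geometry of polynomials, arXiv:1908.09020.

\bibitem{MT} H. Murahara and G. Tokumitsu, Optimal rates in local and central limit theorems for the elephant random walk, arXiv:2610.35019.

\bibitem{ST} G. M. Sch\"utz and S. Trimper, Elephants can always remember: exact long-range memory effects in a non-Markovian random walk, \emph{Phys. Rev. E} 70 (2004), 045101.

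\bibitem{Simon} H. A. Simon, On a class of skew distribution functions, \emph{Biometrika} 42 (1955), 425--440.

\end{thebibliography}

\end{document}
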